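\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ff}{\mathbf f}
\newcommand{\ep}{\epsilon}
\newcommand{\ZLMO}{Z^{LMO}}

\begin{document}

\title{A surgery formula for the 2-loop piece of the LMO invariant, beyond boundary links}
\author{Claude}
\date{Autonomous unpublished manuscript}
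\maketitle

\begin{abstract}
Let $\Theta(M,K)$ be the 2-loop piece of the LMO invariant of a knot $K$ in an integral homology sphere $M$. Kricker computed the change in $\Theta$ under $\pm1$ surgery on a knot $J$ that forms a boundary link with $K$. We compute it for every nonzero slope and every knot $J$ having linking number zero with $K$, in terms of Milnor invariants and Reidemeister torsion. The formula covers crossing changes and characterises $\Theta$. When the surgery alters the Alexander polynomial, its main term is a derivative of a twisted Alexander polynomial. We also show that no formula in such terms exists when the linking number is nonzero.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Casson's invariant is governed by a single rule. If $M_{1/n}$ is the result of $1/n$ surgery on a knot $J$ in an integral homology sphere $M$, then
\begin{equation}\label{casson}
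\lambda(M_{1/n})=\lambda(M)+n\,a_2(J),
\end{equation}
where $a_2(J)$ is the coefficient of $z^2$ in the Conway polynomial. Now place a second knot $K$ in $M$. The 2-loop piece $\Theta(M,K)$ of the logarithm of the LMO invariant of the pair can be written as a function of variables $t_1,t_2,t_3$ with $t_1t_2t_3=1$. It is rational \cite{K1}, and its value at $(1,1,1)$ is $6\lambda(M)$. This note gives the rule that governs $\Theta$.

Kricker \cite{K2} found the rule for $\pm1$ surgery when $K\cup J$ is a boundary link. Such surgeries preserve the Alexander polynomial of $K$, so they cannot determine $\Theta$, and he singled out surgery on an arbitrary knot in $M-K$ as the case one really wants. Since then March\'e \cite{Ma} has treated surgery on a clasper, and Ohtsuki \cite{O2} has expressed $\Theta$ through finite type invariants of a spine of a Seifert surface. Lescop \cite{Les} proved a formula for all nonzero slopes for her conjecturally equivalent invariant, again under a boundary hypothesis. Bar-Natan and van der Veen \cite{BV} compute from a knot diagram an invariant that is expected to agree with $\Theta$. We know of no earlier formula for a general surgery that changes the Alexander polynomial.

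Our main theorem (Theorem \ref{main}) treats every nonzero slope and every $J$ with $\lk(K,J)=0$. Its ingredients are the longitudes of $K\cup J$ and a Fox matrix. The answer is simplest in the case opposite to Kricker's. Surgery with slope $1/n$ multiplies the Alexander polynomial of $K$ by $1+nw(t)$, for a rational function $w$. If $w\ne0$, then (Theorem \ref{twisted})
\begin{equation}\label{shape}
\Theta(M_{1/n},K)=\Theta(M,K)+\frac n4+\cyc\left(\frac{n\,R(t_1,t_2,t_3)}{1+n\,w(t_1)}+n\,D(t_2)D(t_3)\right).
\end{equation}
Here $D$ is a logarithmic derivative of the Alexander polynomial of the link, and $R$ is a logarithmic derivative of its twisted Alexander polynomial along a canonical curve of two-dimensional representations.

The difficulty away from boundary links is that the LMO invariant of the link contains trees, and that these and the wheels depend on choices. We avoid computing them. As a function of the slope, the change in $\Theta$ is controlled by a rational function with four simple poles. The residues involve the wheels only at stationary points of the trees. Those points are representations of the link group, and there the wheels give a torsion.

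This last principle is Witten's \cite{Wi}, and Rozansky \cite{R} used it to study surgery. For the Kontsevich integral, the statement about trees is due to Habegger and Masbaum \cite{HM}. The statement about wheels is known for boundary links \cite{GK}, and at leading order for homology cylinders \cite{NSS}. We prove the version needed here.

Section 1 reduces the problem to a finite Feynman sum. Section 2 identifies the 1-loop piece with a torsion. Section 3 proves (\ref{shape}), and Section 4 deduces the main theorem. In Section 5 we characterise $\Theta$, check the formula on twist knots, and show that the condition on the linking number cannot be dropped.

\section{The loop expansion as a Gaussian integral}

\paragraph{Conventions}
Let $K\cup J$ be an oriented link in an integral homology sphere $M$, with exterior $E$. Except in Theorem \ref{sharp}, $\lk(K,J)=0$. The meridians and preferred longitudes are $m_K,l_K$ for $K$ and $m,l$ for $J$. For $f=p/q\neq0$ in lowest terms, $M_f$ is the result of surgery on $J$ with slope $f$. We normalise $\ZLMO$ as the Aarhus integral \cite{BGRT}. We extend $\lambda$ to rational homology spheres as half of Walker's invariant, and write $\lambda_f$ for its value on $f$ surgery on the unknot. Thus $\lambda_{1/n}=0$.

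Linking with $K$ defines an infinite cyclic cover of $E$. Its first homology over $\Q(t)$ has basis $m$, and we define $w$ by $l=w(t)\,m$. This is the equivariant self-linking number of $J$ \cite{KY}. It satisfies $w(t^{-1})=w(t)$ and $w(1)=0$, and the surgery multiplies the Alexander polynomial $\Delta$ of $K$ by $1+w/f$. Put $w_i=w(t_i)$.

\paragraph{Weights}
Let $\g=\gl_N$, with the trace form. A Jacobi diagram with legs labelled $k,x,\dots$ gives a function of matrices $k,x,\dots$. We multiply it by $\hbar^{-\chi}$, where $\chi$ is the Euler characteristic. Diagrams on $r$ strands give elements of $U_\hbar^{\otimes r}$, where $U_\hbar$ is the enveloping algebra with $[\hat a,\hat b]=\hbar\widehat{[a,b]}$. Everything is completed by degree. Put
\[
j(x)=\det\frac{\sinh(\ad x/2)}{\ad x/2},\qquad B(x)=\frac{\ad x}{e^{\ad x}-1},
\]
so that $de^x\,e^{-x}=B(x)^{-1}dx$ and $\det B=1/j$. The Kontsevich integral $\nu$ of the unknot has weight $j^{1/2}$ \cite{BLT}. The \emph{symbol} of an element of $U_\hbar^{\otimes r}$ is its preimage under the Duflo map $\mathrm{sym}\circ j^{1/2}(\hbar\partial)$.

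Take $k=\mathrm{diag}(a_1,\dots,a_N)$, $t_{ij}=e^{a_i-a_j}$ and $(t_1,t_2,t_3)=(t_{12},t_{23},t_{31})$. As in \cite{O1}, a theta graph with edge labels $b_1,b_2,b_3$ is recorded faithfully by the sum of $b_1(t_1)b_2(t_2)b_3(t_3)$ over the twelve symmetries of the graph. This turns $\Theta$ into a function, and $\Delta(t_1)\Delta(t_2)\Delta(t_3)\Theta$ is the 2-loop polynomial of \cite{O1}. The weight of the 2-loop piece is
\[
\frac\hbar6\sum_{i,j,l}\Theta(t_{ij},t_{jl},t_{li})-\frac{\hbar N}6\Theta(1,1,1).
\]
So $\Theta(t_1,t_2,t_3)$ is recovered from the weights by inclusion--exclusion over the subsets of $\{1,2,3\}$, that is, by keeping the terms in which all three indices occur. We call this \emph{extraction}.

\paragraph{A Feynman sum}
Let $P(k,x)$ be a Lie series with $P(k,0)=P(0,x)=0$, and let $T(k,x)$ be the weight of a series of wheels. They have expansions
\begin{align*}
P_{il}&=w_{il}x_{il}+\sum_jY_{ijl}\,x_{ij}x_{jl}+\sum_{j,h}Q_{ijhl}\,x_{ij}x_{jh}x_{hl}+O(x^4),\\
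T&=T(k,0)+\sum_{i,l}e_{i|l}\,x_{ii}+\frac12\sum_{i,j,l}e_{ij|l}\,x_{ij}x_{ji}+\sum_{i,l}e'_{il}\,x_{ii}x_{ll}+O(x^3).
\end{align*}
Each coefficient is a power series, independent of $N$, in the $a$'s named by its indices. We have $w_{ii}=0$ and $e_{ij|l}=e_{ji|l}$.

\begin{defn}
The pair $(P,T)$ is \emph{cyclic} if $w_{il}$, $Y_{ijl}$ and $Q_{ijhl}$ are invariant under cyclic permutation of their indices. Equivalently, $P$ is a gradient in $x$ modulo $x^4$. For such a pair put $G_{ij}=(f+w_{ij})^{-1}$, $d_{i|l}=e_{i|l}-Y_{iil}G_{il}$, and
\begin{equation}\label{Gamma}
\Gamma_{P,T}(f)=\cyc\Big(Q_{1213}G_{12}G_{13}-e_{12|3}G_{12}-\frac1f\,d_{1|2}d_{1|3}\Big)-Y_{123}Y_{132}G_{12}G_{23}G_{31}.
\end{equation}
\end{defn}

Adding $c\log j(x)$ to $T$ adds $c/6$ to $e_{ij|l}$, because $\log j(x)=\frac1{12}(N\tr x^2-(\tr x)^2)+O(x^4)$. It therefore adds $-\frac c6\cyc G_{12}$ to $\Gamma$.

Present $M$ by surgery on $L_2\cup\dots\cup L_r\subset S^3$, and put $L_1=J$. Give $K$ and $J$ the framings that are preferred in $M$. Take the Kontsevich integral of $K\cup L$, with an extra $\nu$ on every $L_i$, and choose a group-like lift $\mathcal Z$ of it in which the $L_i$ are strands and the legs on $K$ are symmetrised. Integrate the symbol of $\mathcal Z$ over $x_2,\dots,x_r$ and apply the usual signature normalisation. The result is a function of $k$ and $x=x_1$,
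\[
F=\exp\big(S/\hbar+T+\hbar U+\cdots\big),
\]
where $S$, $T$ and $U$ come from diagrams with 0, 1 and 2 loops. The framings and the linking number vanish, so $S=O(x^2)$ and $S$ has no struts. Put $P=\nabla_xS$. We call the cyclic pair $(P,T)$ the \emph{LMO pair}.

\begin{prop}\label{gauss}
For the LMO pair,
\[
\Theta(M_f,K)-\Theta(M,K)=6\lambda_f+\Gamma_{P,T}(f)+\frac1{12}\cyc\Big(\frac{1-q^{-2}}{f+w_{12}}-w_{12}+\frac{1+q^{-2}}f\Big).
\]
\end{prop}

\begin{proof}
We use the rational surgery formula of Bar-Natan and Lawrence \cite[Theorem 1 and the remark after it]{BL}. It says that $\ZLMO(M_f,K)$ is the Aarhus integral of $\mathcal Z$ times a central element on the strand $J$. Up to a constant depending only on $f$, that element has symbol $e^{f\langle x,x\rangle/2\hbar}j(x/q)^{1/2}j(x)^{-1/2}$. The integral kills derivatives, so we may integrate symbols. It also kills link relations, so by the wheeling theorem \cite{BLT} we may multiply the two symbols. Hence
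\begin{equation}\label{integral}
\ZLMO(M_f,K)=c_f\int e^{f\langle x,x\rangle/2\hbar}\,j(x/q)^{1/2}j(x)^{-1/2}\,F\,dx ,
\end{equation}
with $c_f$ depending only on $f$.

The propagator is $\langle x_{ij}x_{ji}\rangle=-\hbar G_{ij}$. The cubic and quartic terms of $S$ are $\frac13\sum Y_{ijl}x_{ij}x_{jl}x_{li}$ and $\frac14\sum Q_{ijhl}x_{ij}x_{jh}x_{hl}x_{li}$. Four kinds of Wick contraction of order $\hbar$ involve three distinct indices:
\begin{itemize}
\item the planar self-contractions of the quartic term;
\item the self-contraction of the quadratic term of $T$;
\item the dumbbell joining two tadpoles $\sum_{i,l}d_{i|l}x_{ii}$;
\item the planar theta graph joining two cubic terms.
\end{itemize}
They give the four terms of (\ref{Gamma}), in order. The two factors of $j$ add $\frac1{12}(1-q^{-2})\cyc G_{12}$. There remain the extraction of $U(k,0)$ and a constant $\gamma_f$ from $c_f$.

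Deleting $J$ gives $\ZLMO(M,K)=j^{1/2}(\hbar\partial_x)F|_{x=0}$. As $S=O(x^2)$, the coefficient of $\hbar$ in its logarithm is $U(k,0)+\frac1{24}\sum_{i,j,l}w_{ij}$. So $U(k,0)$ extracts to $\Theta(M,K)-\frac1{12}\cyc w_{12}$.

To find $\gamma_f$, take the two-component unlink in $S^3$. Then $P=0$ and $T=T(k,0)+\log j(x)$, so $\Gamma=-1/(2f)$, while the left side is $6\lambda_f$. This gives $\gamma_f=6\lambda_f+(1+q^{-2})/(4f)$.
\end{proof}

\section{The 1-loop piece at a representation}

By the Appendix we may assume that $L$ is the closure of a framed pure braid $\beta$, and that $K$ is its 0-framed axis. Let $(n_{ij})$ be the linking matrix of $L$. Use an even horizontal associator. The formula for the open Hopf link \cite{BLT}, \cite[Theorem 4]{BL} and the cabling formula \cite{LM} give the lift
\begin{equation}\label{lift}
\mathcal Z=\nu(k)\;\nu^{\otimes r}\,\Delta^{(r)}(\nu)\;\mathcal Z_0,\qquad \mathcal Z_0=e^{\langle k,\sum\hat x_i\rangle/\hbar}\,Z(\beta).
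\end{equation}
Here $\Delta^{(r)}$ denotes cabling, and $Z(\beta)=e^{\mathsf h}$ for a Lie series $\mathsf h$ in the chords. The two factors of $\mathcal Z_0$ commute, so $\mathcal Z_0=e^{\mathcal H/\hbar}$. Modulo $\hbar$, the symbol of $\mathcal H$ is
\[
H=H_\beta+\Big\langle k,\sum x_i\Big\rangle,\qquad H_\beta=\frac12\sum n_{ij}\langle x_i,x_j\rangle+\cdots .
\]
Regard $\g^r$ as a single Lie algebra, with elements $\bx,\by$. Let $\Lambda(\by)$ be the value at time 1 of the solution of
\[
\dot\Lambda\Lambda^{-1}=\nabla H(\Ad_\Lambda\by),\qquad \Lambda|_{0}=1,
\]
and put $\by'=\Ad_{\Lambda(\by)}\by$.

\paragraph{The wheels of a pure braid}
The first lemma is a form of Van Vleck's formula.

\begin{lem}\label{vanvleck}
Write the symbol of $\mathcal Z_0$ as $\exp(\hat S/\hbar+T_0+O(\hbar))$. Put $\xi=\nabla\hat S(\bx)$ and $\by=B(\xi)\bx$. Then
\[
e^\xi=\Lambda(\by),\qquad e^{2T_0}=\det(\partial\by/\partial\bx).
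\]
The same holds for a sum of algebras $\gl_N$.
\end{lem}

\begin{proof}
The Duflo map sends $e^{\langle\xi,\bx\rangle/\hbar}$ to $j^{1/2}(\xi)e^{\hat\xi/\hbar}$. Left multiplication by $\hat a$ differentiates $e^{\hat\xi/\hbar}$ along $\hbar V$, where the vector field $V=B(\xi)a$ preserves the Haar measure $j(\xi)d\xi$. It therefore multiplies the symbol $e^{\langle\xi,\bx\rangle/\hbar}$ by $\langle V,\bx\rangle+\frac\hbar2\operatorname{div}V$. In other words, on symbols it is the Weyl quantisation of $\langle a,B(-\xi)\bx\rangle$, with $\xi=\hbar\partial_{\bx}$. Likewise right multiplication quantises $\langle a,B(\xi)\bx\rangle$. The two commute, so the functions $B(-\xi)\bx$ and $B(\xi)\bx$ Poisson commute.

The element $\mathcal H$ is built from linear elements by symmetrised products and the operation $\hbar^{-1}[\ ,\ ]$. In the Weyl calculus these agree with the product and the Poisson bracket modulo $\hbar^2$. So left multiplication by $\mathcal H$ has Weyl symbol $\mathsf H+O(\hbar^2)$, where $\mathsf H=H(B(-\xi)\bx)$.

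Write the symbol of the group-like element $e^{s\mathcal H/\hbar}$ as $\exp(S_s/\hbar+T_s+\cdots)$, and differentiate in $s$. The first two orders in $\hbar$ give
\[
\partial_sS_s=\mathsf H(\bx,\nabla S_s),\qquad \partial_se^{2T_s}=\operatorname{div}\big(e^{2T_s}\,\partial_\xi\mathsf H(\bx,\nabla S_s)\big).
\]
The characteristics are $\dot\bx=-\partial_\xi\mathsf H$, $\dot\xi=\partial_\bx\mathsf H$. They start at $\xi=0$ and conserve $B(\xi)\bx$, so the one through our point starts at $\bx=\by$. Along it $B(-\xi)\bx=\Ad(e^\xi)\by$ and $\dot\xi=B(\xi)\nabla H(\Ad(e^\xi)\by)$. This is the equation for $\Lambda=e^\xi$. The second equation says that the flow transports the measure $e^{2T_s}d\bx$, which starts as $d\by$.
\end{proof}

\paragraph{The trees of a pure braid}
The group of $K\cup L$ is generated by the meridians $m_K,m_1,\dots,m_r$, with relators $[m_i,l_i]$. The framed longitudes are $l_i=m_Ku_i$, where $\beta^{-1}m_i\beta=u_im_iu_i^{-1}$ is Artin's action and $u_i$ has exponent sum $n_{ij}$ in $m_j$. The next lemma is essentially contained in \cite{HM,AET}.

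\begin{lem}\label{artin}
There are exponentials $g_i(\by)$ of Lie series such that the substitution $m_K\mapsto e^k$, $m_i\mapsto g_ie^{y_i}g_i^{-1}$ sends the word $l_i$ to $g_i(\by')\,\Lambda_i(\by)\,g_i(\by)^{-1}$.
\end{lem}

\begin{proof}
Add a strand $0$ to the braid, so that the $m_i$ generate a free normal subgroup of the pure braid group on $r+1$ strands. Let $y_i$ be the chord between strands $0$ and $i$. The Kontsevich integral restricts to a homomorphism $\psi$ on this free group, with $\psi(m_i)=g_ie^{y_i}g_i^{-1}$ for some $g_i$ as in the statement \cite{AET}. It satisfies $\psi(\beta^{-1}\gamma\beta)=e^{-\mathsf h}\psi(\gamma)e^{\mathsf h}$.

Modulo $\hbar$, commutators become Poisson brackets, so $[y_i,\mathsf h]=[\nabla_iH_\beta,y_i]$. Hence $e^{-\mathsf h}\by\,e^{\mathsf h}=\by^\beta:=\Ad(\Lambda^\beta)\by$, where $\Lambda^\beta$ is defined like $\Lambda$, using $H_\beta$. These identities hold for all $N$, and so in the free Lie algebra. It follows that $\psi(u_i)g_i(\by)$ and $g_i(\by^\beta)\Lambda_i^\beta$ conjugate $y_i$ to the same element. They therefore differ by a factor $e^{cy_i}$, and their linear terms show that $c=0$. Finally $H_\beta$ is invariant, so $\Lambda_i=e^k\Lambda_i^\beta$ and $e^kg_i(\by^\beta)=g_i(\by')e^k$.
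\end{proof}

\paragraph{The torsion}
For a representation $V$ of $\pi_1E$, let $\tau(E;V)$ be the Reidemeister torsion, or twisted Alexander polynomial \cite{Wa}. To compute it, take a presentation coming from a 2-dimensional spine and having $m_K$ as a generator. Delete the $m_K$ column of the Fox matrix, take the determinant, and divide by $\det(m_K-1)$. The result is defined up to $\pm\det\gamma$, for $\gamma\in\pi_1E$. In the cases below the boundary of $E$ is acyclic, and duality gives $\tau(E;V^*)=\tau(E;V)$ up to the same ambiguity \cite{FKK}.

Let $N$ be 2 or 3. Split $\g=\fl\oplus\fm$, where $\fl=\gl_{N-1}\oplus\gl_1$ and $\fm=\fm_+\oplus\fm_-$ consists of the rest of the last column and last row. For $x\in\fl$ the weight of a wheel is a trace over $\fl\oplus\fm$. Let $T_\fm$ be the part of $T$ traced over $\fm$, and use the subscript $\fm$ similarly for determinants. Let $\F$ be the fraction field of $\Q[[a_1,a_2,a_3]]$. For series in $\ep$, write $A\doteq A'$ if $A=cA'(1+O(\ep^3))$ with $c\in\F^\times$.

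\begin{prop}\label{torsion}
Let $(P,T)$ be the LMO pair of the lift (\ref{lift}). Suppose that $f\in\F[[\ep]]$ and $x\in\ep\,\gl_{N-1}(\F[[\ep]])$ satisfy $P(k,x)+fx=0$. Then $\pi_1E$ has a representation $\rho$ in $GL_{N-1}\times GL_1$ such that:
\begin{itemize}
\item $\rho(m_K)=e^k$, and $\rho(\gamma)\equiv e^{\lk(\gamma,K)k}$ modulo $\ep$;
\item $\log\rho(m)$ is conjugate to $x$ by a matrix that is diagonal modulo $\ep$;
\item $\log\rho(l)=-f\log\rho(m)$.
\end{itemize}
If $x$ is invertible in $\gl_{N-1}(\F((\ep)))$, then
\begin{equation}\label{star}
e^{-2T_\fm(k,x)}\det{}_\fm(\partial_xP+f)\ \doteq\ \frac{\tau(E;\fm)}{\det_\fm(\Ad\rho(m)-1)}.
\end{equation}
\end{prop}

\begin{proof}
Extend $x=x_1$ to the point $\bx$ at which $\hat S$ is stationary in $x_2,\dots,x_r$. Its entries are Lie series in $k$ and $x$, so they lie in $\fl$ and are diagonal modulo $\ep$. With $\ff=\mathrm{diag}(f,0,\dots,0)$ we have $\xi+\ff\bx=0$ at this point. Since $B(\xi)\xi=\xi$, the identity
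\[
\xi+\ff\bx=B(\xi)^{-1}(\xi+\ff\by)
\]
holds everywhere. So at our point $\xi=-\ff\by$ and $\by'=\by=\bx$. The function $\Lambda'=e^\xi e^{\ff\by}$ equals 1 there, and
\begin{equation}\label{dLambda}
d\Lambda'=B(\xi)^{-1}d(\xi+\ff\by)=d(\xi+\ff\bx).
\end{equation}

Define $\rho$ on generators by Lemma \ref{artin}. As functions of $\by$,
\[
r_i:=\rho(l_i)\rho(m_i)^{f_i}=g_i(\by')\,\Lambda'_i\,g_i(\by)^{-1},
\]
where $f_1=f$ and $f_i=0$ otherwise. These all equal 1 at our point. Now $E$ has a spine with relators $[m,l],l_2,\dots,l_r$, where $m=m_1$ and $l=l_1$. Hence $\rho$ is a representation of $\pi_1E$, and it has the listed properties.

\emph{The left side of (\ref{star}).} The factors $\nu$ in (\ref{lift}) add $\frac12\log\big(j(k)\,j(\sum y_i')\prod j(y_i')\big)$ to $T_0$. Integrating over $x_2,\dots,x_r$ subtracts half the logarithm of the determinant of the Hessian of $\hat S$ in those variables, up to a constant. The matrix $\partial_xP+f$ is the Schur complement of that Hessian in $\partial(\xi+\ff\bx)/\partial\bx$. All these operators preserve $\fl$ and $\fm$. Applying Lemma \ref{vanvleck} to both $\g$ and $\fl$, and using (\ref{dLambda}), we find that the left side is a constant times
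\begin{equation}\label{left}
\frac{\det_\fm(\partial\Lambda'/\partial\by)}{j_\fm(\sum y_i)\prod_ij_\fm(y_i)}.
\end{equation}
Invariance of $H_\beta$ gives $\sum y_i'=\Ad(e^k)\sum y_i$, so $\sum y_i$ is diagonal at our point. Modulo $\ep^2$ the diagonal part of $\rho$ is an abelian representation. The longitude $l_K$ is homologous to $\sum m_i$ and is null-homologous in $E$. Thus $\sum y_i=O(\ep^2)$, and $j_\fm(\sum y_i)\doteq1$.

\emph{The right side.} We have $\rho([m,l])=[\rho(m),r_1]$, whose differential is $(\Ad\rho(m)-1)dr_1$. Fox derivatives compute differentials of words. So the right side is a constant times the determinant on $\fm^r$ of the map $(d\rho(m_i)\,\rho(m_i)^{-1})_i\mapsto(dr_i)_i$.

Put $\eta_i=\log\rho(m_i)=\Ad(g_i)y_i$, and let $C=g^{-1}dg$, an endomorphism of $\g^r$. From $\by'=\Ad(\Lambda')\by$ we get $d\by'-d\by=-\ad_\by d\Lambda'$. Therefore
\[
dr=\Ad_g\,(1-C\ad_\by)\,d\Lambda',\qquad d\eta=\Ad_g\,(1-\ad_\by C)\,d\by .
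\]
The two bracketed operators are invertible and have the same determinant on $\fm^r$. Passing from $d\eta_i$ to $d\rho(m_i)\rho(m_i)^{-1}=B(\eta_i)^{-1}d\eta_i$ divides the result by $\prod j_\fm(y_i)$. This agrees with (\ref{left}).
\end{proof}

In particular, take $N=3$, $x=\ep E_{12}$ and $f=-w_{12}$. The $(1,2)$ entry of $\rho$ modulo $\ep^2$ is a cocycle, nonzero on $m$, whose value on $l$ is $w_{12}$ times its value on $m$. So the LMO pair has $w_{ij}=w(t_{ij})$.

\section{Surgery that changes the Alexander polynomial}

Join $K$ to $J$ by an arc, and let $E'$ be the exterior of the resulting graph. It is a homology handlebody of genus two. A spine gives a presentation
\[
\pi_1E'=\langle m_K,m,z_1,\dots,z_s\mid \omega_1,\dots,\omega_s\rangle,
\]
and the Fox matrix $A=(\partial\omega_i/\partial z_j)$ augments to a unimodular matrix. We obtain $E$ by attaching a 2-cell along $[m,l]$.

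For the rest of this section suppose that $w\ne0$. Put $\delta=\mathrm{diag}(t_3^{-1},t_2)$. The following representation is a formal relative of the deformations studied in \cite{HPS}.

\begin{lem}\label{curve}
Up to conjugation, exactly one representation $\rho\colon\pi_1E\to GL_2(\F[[\ep]])$ has the following properties:
\begin{itemize}
\item $\rho(\gamma)\equiv\delta^{\lk(\gamma,K)}$ modulo $\ep$, and $\rho(m_K)$ is conjugate to $\delta$;
\item $\log\rho(m)$ has eigenvalues $\pm\ep$ and is not diagonal modulo $\ep^2$.
\end{itemize}
It can be taken with coefficients in $\Q(t_1,t_2)[[\ep]]$. The diagonal of $\log\rho(m)$ is $O(\ep^2)$, and $\log\rho(l)=W\log\rho(m)$ with $W=w_1+O(\ep^2)$.
\end{lem}

\begin{proof}
Conjugate so that $\rho(m_K)=\delta$. The matrix $A(t)$ is invertible at $t=1,t_1^{\pm1}$, so by Hensel's lemma $\rho$ is determined by $x=\log\rho(m)$. Moreover $\ell=\log\rho(l)$ is a series in $x$ with coefficients in $\Q(t_1,t_2)$, equivariant for the diagonal torus. Its off-diagonal entries are $x_{12}(w_1+O(x))$ and $x_{21}(w_1+O(x))$. Its diagonal entries are divisible by $x_{12}x_{21}$, because $l$ is null-homologous.

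The traceless matrices $x$ and $\ell$ commute, so $\ell=Wx$. One off-diagonal entry of $x/\ep$ is a unit, so $W(0)=w_1\neq0$. Hence $x_{11}=O(\ep^2)$, and we may conjugate so that $x_{12}=\ep$. The equations $x_{11}\ell_{12}/x_{12}=\ell_{11}$ and $x_{11}^2+x_{12}x_{21}=\ep^2$ now determine $x_{11}$ and $x_{12}x_{21}$ as series in $\ep^2$. This proves everything except existence.

For existence, restrict $S$ to $\mathfrak{sl}_2\subset\gl_3$. By torus invariance it is a series $\sigma(h,u)=u(w_1+O(h,u))$ in $h=x_{11}$ and $u=x_{12}x_{21}$. As $w_1\ne0$, we can solve
\[
\sigma_u+f=0,\qquad\sigma_h+2fh=0,\qquad h^2+u=\ep^2
\]
for $h,u,f$ as series in $\ep^2$. Take $x_{12}=\ep$. The first two equations give $P+fx=0$. The action on $\fm_+$ of the representation in Proposition \ref{torsion} is then the required $\rho$, with $W=-f$.
\end{proof}

Define the rational function $R=R(t_1,t_2,t_3)$ by
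\begin{equation}\label{R}
\frac{\tau(E;\rho)}{\det(\rho(l)-1)}\ \doteq\ \Big(1-\frac{w_2}W\Big)\Big(1-\frac{w_3}W\Big)\big(1+R\,\ep^2\big).
\end{equation}
Let $\Delta_{K\cup J}(t,s)$ be the Alexander polynomial of the link, normalised to be invariant under $(t,s)\mapsto(t^{-1},s^{-1})$, and put
\[
D(t)=\frac\partial{\partial s}\log\frac{\Delta_{K\cup J}(t,s)}{s^{1/2}-s^{-1/2}}\bigg|_{s=1}.
\]
The proof of Lemma \ref{residues} shows that both definitions make sense. Note that $D(t^{-1})=-D(t)$.

\begin{thm}\label{twisted}
If $\lk(K,J)=0$ and $w\ne0$, then for every slope $f=p/q\ne0$,
\begin{multline*}
\Theta(M_f,K)=\Theta(M,K)+6\lambda_f+\frac q{4p}\\
+\cyc\left(\frac{q\,R(t_1,t_2,t_3)}{p+qw_1}+\frac qp\,D(t_2)D(t_3)-\frac{(p^2-1)\,w_1}{12p\,(p+qw_1)}\right).
\end{multline*}
\end{thm}

\noindent\textbf{Remarks.}
(1) The representation $\rho$ kills $m\,l^n$ for the formal value $n=-1/W$. The left side of (\ref{R}) is thus the twisted Alexander polynomial of $K$ in ``$M_{1/n}$''. The first two factors on the right are the prediction of the ordinary Alexander polynomial, and $R$ is the first deviation from it.

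(2) Tying a knot $J_0$ into $J$ multiplies $\tau(E;\rho)$ by $\Delta_{J_0}(e^\ep)^2$, and so adds $2a_2(J_0)$ to $R$. In this sense $R$ plays the part of $a_2$ in (\ref{casson}).

\medskip
The proof uses only the identity (\ref{star}), in two cases:
\begin{itemize}
\item[(a)] $N=3$ and $f=-W$, with $\pi_1E$ acting on $\fm_+$ as in Lemma \ref{curve};
\item[(b)] $N=2$, $f=0$ and $x=\ep E_{11}$, with the abelian representation $m_K\mapsto e^k$, $m\mapsto e^x$.
\end{itemize}
Call a cyclic pair with $w_{ij}=w(t_{ij})$ \emph{admissible} if in each case (\ref{star}) holds at a solution $x$ of $P+fx=0$ that is conjugate to $\log\rho(m)$ by a matrix diagonal modulo $\ep$. The LMO pair is admissible, by Proposition \ref{torsion} and the proof of Lemma \ref{curve}.

\begin{lem}\label{residues}
Every admissible pair satisfies
\[
\Gamma_{P,T}(f)=\cyc\left(\frac{R(t_1,t_2,t_3)+\frac1{12}(w_1^2-1)}{f+w_1}+\frac{D(t_2)D(t_3)}f\right).
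\]
\end{lem}

\begin{proof}
Since $w$ is not constant, the four elements $0,-w_1,-w_2,-w_3$ of $\F$ are distinct. By (\ref{Gamma}), $\Gamma$ is a rational function of $f$ that vanishes at infinity and has at most simple poles at these points. It suffices to find the residues.

Let $\mathcal L$ be the block of $\partial_xP$ on $\fm_+$. By cyclicity the block on $\fm_-$ is its transpose modulo $\ep^3$. So the left side of (\ref{star}) is $\doteq(e^{-T_\fm}\det(\mathcal L+f))^2$.

In case (a) we have $x_{12}x_{21}=\ep^2$ modulo $\ep^3$. To the same order, the diagonal entries of $P+fx=0$ give $x_{11}=-Y_{112}\ep^2/f$ and $x_{22}=-Y_{221}\ep^2/f$, and
\begin{gather*}
T_\fm=\mathrm{const}+e_{1|3}x_{11}+e_{2|3}x_{22}+e_{12|3}\ep^2,\\
\mathcal L=\begin{pmatrix}w_{13}+Y_{113}x_{11}+Q_{1213}\ep^2&Y_{123}x_{12}\\ Y_{213}x_{21}&w_{23}+Y_{223}x_{22}+Q_{2123}\ep^2\end{pmatrix}.
\end{gather*}
Hence $e^{-T_\fm}\det(\mathcal L+f)\doteq(w_2-W)(w_3-W)(1+\varrho\,\ep^2)$, where
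\[
\varrho=Q_{1213}G_{13}+Q_{2123}G_{23}-e_{12|3}+\frac{Y_{112}d_{1|3}+Y_{221}d_{2|3}}f-Y_{123}Y_{213}G_{13}G_{23}
\]
is evaluated at $f=-w_1$. By cyclicity this is the coefficient of $G_{12}$ in (\ref{Gamma}), so it is the residue at $-w_1$. By (\ref{star}) and duality,
\[
\frac{\tau(E;\rho)}{\det(\rho(m)-1)}\doteq(w_2-W)(w_3-W)(1+\varrho\,\ep^2).
\]
Now $\det(\rho(m)-1)\doteq\ep^2(1+\ep^2/12)$ and $\det(\rho(l)-1)\doteq W^2\ep^2(1+w_1^2\ep^2/12)$. So (\ref{R}) holds, with $R=\varrho+(1-w_1^2)/12$. The residues at $-w_2$ and $-w_3$ follow by permuting the indices.

In case (b), $T_\fm=\mathrm{const}+e_{1|2}\ep$ and $\mathcal L=w_{12}+Y_{112}\ep$ modulo $\ep^2$. The right side of (\ref{star}) is the square of $\Delta_{K\cup J}(t_{12},e^\ep)/(e^{\ep/2}-e^{-\ep/2})$, up to sign. Taking logarithmic derivatives at $\ep=0$ gives $d_{1|2}|_{f=0}=-D(t_{12})$. The residue at $0$ is therefore
\[
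-\cyc D(t_{12})D(t_{13})=\cyc D(t_2)D(t_3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Substitute Lemma \ref{residues} into Proposition \ref{gauss}, and use
\[
\frac{w^2-q^{-2}}{f+w}-w+\frac{1+q^{-2}}f=\frac qp-\frac{(p^2-1)w}{p(p+qw)}.\qedhere
\]
\end{proof}

\section{Surgery on any knot of linking number zero}

We now allow $w=0$. Lemma \ref{residues} lets us exchange the LMO pair for one that is read off from the fundamental group.

By Stallings' theorem \cite{St}, the assignment $m_K\mapsto e^k$, $m\mapsto e^x$ extends uniquely to a homomorphism from $\pi_1E'$ to the exponentials of Lie series in $k$ and $x$. Base the peripheral loops on $\partial E'$ so that $[m,l]=[l_K,m_K]$. Let $\ell$ and $v$ be the logarithms of the images of $l$ and $l_K$. These are generating series for the Milnor invariants. Both vanish at $x=0$, and $\ell=w(e^{\ad k})x+O(x^2)$. Put
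\begin{gather}
g=e^{-v/2}e^{(x+\ell)/2},\notag\\
X=\Ad_g\Big(x+\frac1{24}[\ell,[\ell,x]]\Big),\qquad P^\circ=\Ad_g\Big(\ell+\frac1{24}[x,[x,\ell]]\Big),\label{darboux}\\
T^\circ=-\frac12\log\Big(\det A\cdot\det\frac{\partial X}{\partial x}\Big).\notag
\end{gather}
In $\det A$ the group acts on $\g$ through $\ad k$ and $\ad x$, and we normalise the determinant to be 1 at the origin. Since $X=x+O(x^2)$, we may regard $P^\circ$ and $T^\circ$ as series in $k$ and $X$. We do so, and $X$ replaces $x$ in the expansions of Section 1.

\begin{thm}[The Main Theorem]\label{main}
Let $K\cup J$ be any link of linking number zero in an integral homology sphere $M$. The pair $(P^\circ,T^\circ)$ is cyclic, and for every slope $f=p/q\ne0$,
\[
\Theta(M_f,K)=\Theta(M,K)+6\lambda_f+\Gamma_{P^\circ,T^\circ}(f)+\frac1{12}\sum_{i=1}^3w_i\left(\frac{q^2+1}{p(p+qw_i)}-1\right),
\]
where $\Gamma$ is given by (\ref{Gamma}).
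\end{thm}

\noindent\textbf{Remarks.}
(1) Only $P^\circ$ modulo $X^4$ and $T^\circ$ modulo $X^3$ enter. They are found from the presentation of $\pi_1E'$ by solving finitely many linear systems with matrix $A(t)$. The theorem shows that the total does not depend on the arc.

(2) For a boundary link the Milnor invariants vanish, so $\ell=v=0$, $X=x$ and $P^\circ=0$. The change in $\Theta$ reduces to
\[
6\lambda_f-\frac1f\cyc\big(e_{12|3}+e_{1|2}e_{1|3}\big).
\]
The sum is the result of joining the two $x$ legs of $\Psi(A(k,x)A(k,0)^{-1})^{-1/2}$, where $\Psi$ is the diagram-valued determinant of \cite{K2}. For $f=\pm1$ this is Kricker's formula, with a Fox matrix in place of his Alexander matrix.

\begin{proof}[Proof of the Main Theorem]
\emph{Step 1: the pair is cyclic.} Let $C=\log(e^xe^\ell e^{-x}e^{-\ell})$ and $c=[x,\ell]$. Both are $O(x^2)$. Modulo $x^5$,
\begin{equation}\label{C}
C=B(\ell)^{-1}B(x)^{-1}c=\Ad\big(e^{(x+\ell)/2}\big)\Big(1+\frac{\ad_x^2+\ad_\ell^2}{24}\Big)c=\Ad\big(e^{v/2}\big)[X,P^\circ].
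\end{equation}
The middle equality uses $[\ad_x,\ad_\ell]c=[c,c]=0$.

The boundary relation gives $e^C=e^ve^{-tv}$, where $t=e^{\ad k}$. The operator $1-t$ is injective on terms of positive degree in $x$, so $v=O(x^2)$. Hence $C=(1-t)v+\frac12[v,C]$ modulo $x^5$. Comparing with (\ref{C}),
\[
[X,P^\circ]=(1-t)v+O(X^5).
\]
The right side lies in the image of $\ad k$. So in degree $d\le4$, the coefficient of $X_{i_0i_1}\cdots X_{i_{d-1}i_d}$ in $[X,P^\circ]$ vanishes when $a_{i_0}=a_{i_d}$. For $d=3$ and $d=4$ this says that $Y_{jli}=Y_{ijl}$ and $Q_{jhli}=Q_{ijhl}$. Also $w_{ij}=w(t_{ij})=w_{ji}$.

\emph{Step 2: the case $w\ne0$.} We claim that $(P^\circ,T^\circ+\log j(X))$ is admissible. In cases (a) and (b), the representation is obtained by substituting $x=\log\rho(m)$ into the expansion above, and $\ell=-fx$. Thus $X=\Ad_gx$ and $P^\circ+fX=0$.

Compute $\tau(E;\fm)$ from the relators $\omega_1,\dots,\omega_s,[m,l]$. A Schur complement splits off $\det_\fm A$. What is left is the derivative of $[m,l]$ with respect to $m$ along the representations of $\pi_1E'$. As before $[m,l]=[m,l\,m^f]$. At our point $d(l\,m^f)=B(\ell)^{-1}d(\ell+fx)$ and $dm\,m^{-1}=B(x)^{-1}dx$. Hence
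\[
\frac{\tau(E;\fm)}{\det_\fm(\Ad\rho(m)-1)}\doteq\det{}_\fm A\cdot\frac{j_\fm(\ell)}{j_\fm(x)}\,\det{}_\fm(\partial_x\ell+f).
\]
On the other hand $c=[x,\ell+fx]$, so differentiating (\ref{darboux}) at our point gives
\[
d(P^\circ+fX)=\Ad_g\Big(1+\frac{\ad_x^2+\ad_\ell^2}{24}\Big)\,d(\ell+fx).
\]
Taking determinants on $\fm$,
\[
\det{}_\fm(\partial_XP^\circ+f)\,\det{}_\fm\frac{\partial X}{\partial x}\doteq j_\fm(x)\,j_\fm(\ell)\,\det{}_\fm(\partial_x\ell+f).
\]
Together these give (\ref{star}) for $T=T^\circ+\log j$, which proves the claim.

By Lemma \ref{residues}, the function $\Gamma$ of the LMO pair equals $\Gamma_{P^\circ,T^\circ}-\frac16\sum_i(f+w_i)^{-1}$. Substituting this into Proposition \ref{gauss} gives the theorem.

\emph{Step 3: the case $w=0$.} Choose a knot $\gamma\subset E'$ representing $[m_K,m]$. It has linking number zero with both $K$ and $J$, and equivariant linking number $t-1$ with $J$, up to a unit. Perform $1/n$ surgery on $\gamma$. We get a family of links in integral homology spheres, equal to the given one at $n=0$, whose self-linking functions are
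\[
w^{(n)}=-\frac{n(t-1)(t^{-1}-1)}{1+n\,w_\gamma}.
\]
Here $w_\gamma$ is the equivariant self-linking number of $\gamma$. So the theorem holds for every $n\ne0$. It remains to see that each Taylor coefficient of each side, in $a_1,a_2,a_3$, is a polynomial in $n$.

For the values of $\Theta$, present the $1/n$ surgery by $\gamma$ with its preferred framing together with a $(-n)$-framed meridian. The Kontsevich integral is polynomial in $n$ in each degree. The linking matrix has constant nonzero determinant, so its signature is constant and its inverse is polynomial in $n$. The Aarhus integral is therefore polynomial in $n$ in each degree.

For the other terms, add the relator $m_\gamma l_\gamma^n$ to a presentation of $\pi_1(E'-\gamma)$. The expansions of this word and of its Fox derivatives are polynomial in $n$ in each degree, and the augmented Fox matrix has constant determinant $\pm1$. So $\ell$, $v$, $P^\circ$ and $T^\circ$ are polynomial in $n$ in each degree. The same then holds for the terms built from them, because $w^{(n)}(1)=0$.

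The two sides agree for all $n\ne0$, and hence at $n=0$.
\end{proof}

\section{Changing crossings}

A crossing change of $K$ is a $\pm1$ surgery on a circle of linking number zero, so Theorem \ref{main} includes a crossing change formula. It also settles the question of characterisation.

\begin{cor}
$\Theta$ is the only invariant of knots in integral homology spheres that vanishes on the unknot in $S^3$ and satisfies the formula of Theorem \ref{main} for $f=\pm1$.
\end{cor}

\begin{proof}
Every pair $(M,K)$ is obtained from the unknot by surgery on a link whose components have linking number zero with it \cite{GK}. After stabilisation and handle slides, the linking matrix is diagonal with entries $\pm1$. Perform the surgeries one at a time.
\end{proof}

This gives a test for whether the invariants of \cite{Les} and \cite{BV} agree with $\Theta$. We do not carry it out here.

\paragraph{Twist knots}
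As a check on the constants, take the Whitehead link with $w=z:=t-2+t^{-1}$. Then $D=0$, and $1/n$ surgery turns $K$ into a twist knot. Put $z_i=z(t_i)$. For a non-abelian representation of its group in which $l$ has eigenvalues $e^{\pm\vartheta}$, Fox calculus gives the twisted Alexander polynomial
\[
\frac1{(t_2-1)(t_3-1)}\left(z_2z_3\frac{\sinh^2(n\vartheta/2)}{\sinh^2(\vartheta/2)}+(z_2+z_3-z_1)\frac{\sinh n\vartheta}{\sinh\vartheta}\right).
\]
Near the abelian representations, the defining relation of the group reads $1+nz_1=\frac16(4n-1)(n+1)\vartheta^2+O(\vartheta^4)$. Setting $n=-1/W$ and $\ep=n\vartheta$ we find
\[
R=\frac{1-z_1^2}6-\frac{(1-z_1^2)z_2z_3+2z_1^2(4+z_1)(1-z_1)}{12(z_1-z_2)(z_1-z_3)}.
\]
For $n=-1$, formula (\ref{shape}) gives $0$, as it must for the amphichiral figure-eight knot. For $n=1$ it gives $1-\prod_i(1+z_i)^{-1}$, which is the value for the trefoil in \cite{O1}.

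\paragraph{Nonzero linking number}
Our formulas express the change in $\Theta$ through the solvable quotients of the link group, its peripheral elements, and determinants of Fox matrices at representations with solvable image. (Each representation used above has solvable image once it is truncated.) For any other linking number, these data and the pair $(M,K)$ do not suffice.

\begin{thm}\label{sharp}
Let $\lk(K,J)=b\ne0$ and $n\neq0$. Let $J_0$ be an untwisted Whitehead double of the trefoil, and let $J'=J\#J_0$. The links $K\cup J$ and $K\cup J'$ have the same solvable quotients, with the same peripheral elements, and the same torsion at every representation with solvable image. However, if $M'_{1/n}$ denotes the surgery on $J'$, then
\[
\Theta(M'_{1/n},K)-\Theta(M_{1/n},K)=\Theta(S^3,J_0)\big(t_1^{nb},t_2^{nb},t_3^{nb}\big)\neq0 .
\]
\end{thm}

\begin{proof}
Collapsing the exterior of $J_0$ to a solid torus maps the exterior of $K\cup J'$ onto $E$, respecting the boundary. The kernel on fundamental groups is normally generated by the commutator subgroup of the group of $J_0$. That subgroup is perfect, because $\Delta_{J_0}=1$. So every representation $\rho$ with solvable image factors through $\pi_1E$. The two torsions differ by the factor $\det\Delta_{J_0}(\rho(m))=1$.

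Formula (\ref{integral}) holds for any linking number, provided $K$ is given the framing that is preferred in $M_{1/n}$. Passing from $J$ to $J'$ multiplies $\mathcal Z$ by the central element $Z(J_0)\nu^{-1}$. As $\Delta_{J_0}=1$, this element has symbol $\exp(\hbar U_0(x)+O(\hbar^2))$, where $\hbar U_0$ is the weight of $\Theta(S^3,J_0)$. The coefficient of $\hbar$ in the logarithm of (\ref{integral}) therefore changes by the value of $U_0$ at the stationary point. That point is a Lie series in $k$ alone, so it is $x=-nb\,k$. Extraction gives the stated difference, and $\Theta(S^3,J_0)\ne0$ by \cite{G}.
\end{proof}

\section*{Appendix: Pure braid presentations}

Results of the following kind go back to Gonz\'alez-Acu\~na; see \cite{Ca}. We include a proof of the form used in Section 2.

\begin{lem}
For any link $K\cup J$ in $M$ there is a closed framed pure braid $L_1\cup\dots\cup L_r\subset S^3$, with axis $O$, such that surgery on $L_2\cup\dots\cup L_r$ turns $(S^3,O,L_1)$ into $(M,K,J)$. The zero framing of $O$ and the framing of $L_1$ become the preferred framings.
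\end{lem}

\begin{proof}
Start with a surgery presentation in which $K$ is an unknot $O$. By Alexander's theorem, braid all the other components, including $J$, around $O$. We reduce the number of strands minus the number of components to zero.

A component $C$ with more than one strand crosses itself. Smoothing such a crossing splits it into $C'$ and $C''$, and $C$ is their band sum along a half-twisted band. Add a 0-framed unknot $c$ bounding a thin disc that contains the core of the band and meets each of $C'$ and $C''$ once. Make $C''$ a surgery component, and let $C'$ take over the role of $C$. Sliding $C'$ over $C''$ along the band and cancelling the pair $C'',c$ restores the old presentation, for a suitable framing of $C'$.

The curve $c$ is a figure eight around two adjacent strands. It can be drawn as an arc that advances monotonically around $O$, closed up by a short backward segment lying near $O$. Add a $(+1)$-framed meridian of $O$, which changes only the framing of $K$. Slide $c$ over this meridian along the backward segment. Then $c$ becomes a component with one strand. We have gained two strands and three components.

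When the braid is pure, add further $(\pm1)$-framed meridians of $O$ to correct the framing of $K$.
\end{proof}

\begin{thebibliography}{BGRT}

\bibitem[AET]{AET} A Alekseev, B Enriquez, C Torossian, \emph{Drinfeld associators, braid groups and explicit solutions of the Kashiwara--Vergne equations}, Publ. Math. IH\'ES 112 (2010) 143--189

\bibitem[BGRT]{BGRT} D Bar-Natan, S Garoufalidis, L Rozansky, D Thurston, \emph{The \AA rhus integral of rational homology 3-spheres I--III}, Selecta Math. 8 (2002) and 10 (2004)

\bibitem[BL]{BL} D Bar-Natan, R Lawrence, \emph{A rational surgery formula for the LMO invariant}, Israel J. Math. 140 (2004) 29--60; numbering as in arXiv:math/0007045

\bibitem[BLT]{BLT} D Bar-Natan, T Le, D Thurston, \emph{Two applications of elementary knot theory to Lie algebras and Vassiliev invariants}, Geom. Topol. 7 (2003) 1--31

\bibitem[BV]{BV} D Bar-Natan, R van der Veen, \emph{A fast, strong, topologically meaningful, and fun knot invariant}, arXiv:2509.18456

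\bibitem[Ca]{Ca} J Calcut, \emph{Knot theory and the Casson invariant in Artin presentation theory}, J. Math. Sci. 144 (2007)

\bibitem[FKK]{FKK} S Friedl, T Kim, T Kitayama, \emph{Poincar\'e duality and degrees of twisted Alexander polynomials}, Indiana Univ. Math. J. 61 (2012) 147--192

\bibitem[G]{G} S Garoufalidis, \emph{Whitehead doubling persists}, Algebr. Geom. Topol. 4 (2004) 935--942

\bibitem[GK]{GK} S Garoufalidis, A Kricker, \emph{A rational noncommutative invariant of boundary links}, Geom. Topol. 8 (2004) 115--204

\bibitem[HM]{HM} N Habegger, G Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology 39 (2000) 1253--1289

\bibitem[HPS]{HPS} M Heusener, J Porti, E Su\'arez Peir\'o, \emph{Deformations of reducible representations of 3-manifold groups into $SL_2(\mathbb C)$}, J. Reine Angew. Math. 530 (2001) 191--227

\bibitem[KY]{KY} S Kojima, M Yamasaki, \emph{Some new invariants of links}, Invent. Math. 54 (1979) 213--228

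\bibitem[K1]{K1} A Kricker, \emph{The lines of the Kontsevich integral and Rozansky's rationality conjecture}, arXiv:math/0005284

\bibitem[K2]{K2} A Kricker, \emph{A surgery formula for the 2-loop piece of the LMO invariant of a pair}, Geom. Topol. Monogr. 4 (2002) 161--181

\bibitem[LM]{LM} T Le, J Murakami, \emph{Parallel version of the universal Vassiliev--Kontsevich invariant}, J. Pure Appl. Algebra 121 (1997) 271--291

\bibitem[Les]{Les} C Lescop, \emph{On the cube of the equivariant linking pairing for knots and 3-manifolds of rank one}, arXiv:1008.5026

\bibitem[Ma]{Ma} J March\'e, \emph{Surgery on a single clasper and the 2-loop part of the Kontsevich integral}, arXiv:math/0410272

\bibitem[NSS]{NSS} Y Nozaki, M Sato, M Suzuki, \emph{A non-commutative Reidemeister--Turaev torsion of homology cylinders}, arXiv:2206.13019

\bibitem[O1]{O1} T Ohtsuki, \emph{A cabling formula for the 2-loop polynomial of knots}, arXiv:math/0310216

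\bibitem[O2]{O2} T Ohtsuki, \emph{On the 2-loop polynomial of knots}, Geom. Topol. 11 (2007) 1357--1475

\bibitem[R]{R} L Rozansky, \emph{A contribution of the trivial connection to the Jones polynomial and Witten's invariant of 3d manifolds I, II}, Comm. Math. Phys. 175 (1996) 275--318

\bibitem[St]{St} J Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965) 170--181

\bibitem[Wa]{Wa} M Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology 33 (1994) 241--256

\bibitem[Wi]{Wi} E Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math. Phys. 121 (1989) 351--399

\end{thebibliography}

\end{document}
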